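\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Vol}{\mathit{Vol}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{A short proof of Kokarev's eigenvalue bounds for K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short self-contained proof of Kokarev's extension of the Bourguignon--Li--Yau inequality to higher Laplace eigenvalues. It applies Bessel's inequality to one explicit matrix-valued function, and yields a constant within a factor of two of the best possible. A variant of the argument covers analytic subvarieties.
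\end{abstract}


\section{Results and discussion}
\label{intro}

\subsection{Introduction}
Consider a closed connected K\"ahler manifold $(\Sigma^n,g,J)$ of complex dimension $n\geqslant 1$, with K\"ahler form $\omega_g$ and Laplace eigenvalues
$$
0=\lambda_0(\Sigma^n,g)<\lambda_1(\Sigma^n,g)\leqslant\lambda_2(\Sigma^n,g)\leqslant\ldots,
$$
listed with multiplicity. We scale the Fubini--Study form $\omega_{FS}$ so that a projective line has area $\pi$, and hence diameter $\pi/2$. The {\em holomorphic degree} of a holomorphic map $\phi:\Sigma^n\to\mathbb CP^m$ is the number
\begin{equation}
\label{def:deg}
d([\phi],[\omega_g])=\frac{\int_{\Sigma^n}\phi^*(\omega_{FS})\wedge\omega_g^{n-1}}{\int_{\Sigma^n}\omega_g^n},
\end{equation}
which stays fixed as $g$ moves in its K\"ahler class. Bourguignon, Li, and Yau~\cite{BLY} showed that it controls the first eigenvalue.

\begin{theorem}[Bourguignon--Li--Yau]
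\label{t:bly}
If $\phi:\Sigma^n\to\mathbb CP^m$ is a holomorphic immersion whose image lies in no hyperplane, then
$$
\lambda_1(\Sigma^n,g)\leqslant 4n\,\frac{m+1}{m}\,d([\phi],[\omega_g]).
$$
\end{theorem}

Higher eigenvalues of complex curves were bounded by Korevaar~\cite{Kor}, and Yau~\cite{Yau96} asked for analogous bounds in higher dimensions. Kokarev~\cite[Theorem~1.2]{Ko} supplied them: for every non-constant holomorphic map $\phi:\Sigma^n\to\mathbb CP^m$,
\begin{equation}
\label{ineq:ko}
\lambda_k(\Sigma^n,g)\leqslant C(n,m)\,d([\phi],[\omega_g])\,k\qquad\text{for all }k\geqslant 1.
\end{equation}
His proof rests on the theorem of Grigor'yan, Netrusov, and Yau~\cite{GNY} that finds disjoint annuli of controlled measure in a metric space. A test-function is then fitted to each annulus by means of biholomorphisms of $\mathbb CP^m$.

Recently Yuan~\cite[Theorem~2]{Yuan} found a second proof. It removes the dependence on $m$, and replaces $k$ by $k^{1/\ell}$, where $\ell$ is the dimension of the image of $\phi$. Yuan equips $\phi^*\mathcal O(q)$ with a Hermitian--Einstein metric, so that by the Bochner--Kodaira identity its holomorphic sections are eigensections of the connection Laplacian. The passage from sections to functions is made by the spectral comparison theorem of Bordoni~\cite{Bo}, which builds on Kato's inequality and on the method of Gallot and Meyer~\cite{GM}.

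In both proofs the step that reaches the $k$th eigenvalue on functions depends on a separate general theorem. The aim of this note is to give a direct proof, in which that step is Bessel's inequality.

\subsection{Explicit bounds for higher eigenvalues}
For an integer $q\geqslant 1$ let $V_q$ be the space of homogeneous polynomials of degree $q$ on $\mathbb C^{m+1}$, taken modulo those that vanish on $\phi(\Sigma^n)$, and set $N_q=\dim V_q$. We prove inequality~\eqref{ineq:ko} in the following form.

\begin{theorem}
\label{t1}
Let $(\Sigma^n,g,J)$ be a closed connected K\"ahler manifold, and $\phi:\Sigma^n\to\mathbb CP^m$ a non-constant holomorphic map. Then
\begin{equation}
\label{t1:ineq}
\lambda_k(\Sigma^n,g)\leqslant 8n\,(2k-1)\,d([\phi],[\omega_g])\qquad\text{for all }k\geqslant 1.
\end{equation}
More precisely, for every $q\geqslant 1$,
\begin{equation}
\label{t1:gen}
\lambda_k(\Sigma^n,g)\leqslant 4nq\,\frac{N_q}{N_q-k}\,d([\phi],[\omega_g])\qquad\text{whenever }1\leqslant k<N_q.
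\end{equation}
\end{theorem}

Thus~\eqref{ineq:ko} holds with $C(n,m)=16n$. The case $q=k=1$ of~\eqref{t1:gen} contains Theorem~\ref{t:bly}, with its sharp constant.

Let us describe the proof and the origin of its parts. We take an $L^2$-orthonormal family $s=(s_1,\ldots,s_N)$ of weighted polynomials of degree $q$, and use as test-functions the entries of the matrix
$$
U=\frac{ss^*}{\abs{s}}.
$$
The weight and the count of polynomials are those of Yuan~\cite{Yuan}, written without line bundles. The projector $ss^*/\abs{s}^2$ is the test-function of~\cite{BLY}. Bounding eigenvalues by means of a family of functions that is not orthogonal is an idea familiar from Kr\"oger~\cite{Kr} and from the averaged variational principle, see~\cite{EHIS}. What is new here, as far as we know, is the division by the {\em first} power of $\abs{s}$. (The map $s\mapsto ss^*/\abs{s}$ itself is a known way to discard a phase, used for example in phase retrieval~\cite{BZ}.) With this choice $U$ has squared $L^2$-norm $N$, of which each eigenfunction carries at most $1$, and its energy is found by one integration by parts. We need no decomposition into annuli or cut-off functions, and no connection Laplacian, Bochner--Kodaira identity, or comparison theorem. The only analytic facts used are the expansion in eigenfunctions and the solvability of Poisson's equation on a closed manifold. The whole proof is in Sections~\ref{prem} and~\ref{proof:t1}.

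\subsection{Examples and consequences}
For a complex curve and a map $\phi:\Sigma^1\to\mathbb CP^1$ inequality~\eqref{t1:ineq} reads
$$
\lambda_k(\Sigma^1,g)\Vol_g(\Sigma^1)\leqslant 8\pi(2k-1)\deg(\phi).
$$
This is Korevaar's theorem with an explicit constant, and for $k=1$ it is the inequality of Yang and Yau~\cite{YY}.

Equality occurs in~\eqref{t1:ineq} for $k=1$ in every dimension. Take $\mathbb CP^1\times\Sigma_0^{n-1}$ with a product metric $g_{FS}\oplus g_0$, where $g_0$ is scaled down enough for the first eigenvalue of the product to be $\lambda_1(\mathbb CP^1,g_{FS})=8$. The projection onto the first factor, viewed as a line in $\mathbb CP^m$, has holomorphic degree $1/n$. Hence the least possible constant in~\eqref{ineq:ko} lies between $8n$ and $16n$.

Another choice of $q$ in~\eqref{t1:gen} gives Yuan's improvement, with a smaller constant.

\begin{corollary}
\label{cor}
If the differential of $\phi$ has complex rank $\ell\geqslant 1$ at some point, then
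$$
\lambda_k(\Sigma^n,g)\leqslant 8n\ell\,(2k)^{1/\ell}\,d([\phi],[\omega_g])\qquad\text{for all }k\geqslant 1.
$$
\end{corollary}

Kokarev also proves~\eqref{ineq:ko} for singular varieties~\cite[Theorem~1.4]{Ko}. In Section~\ref{variety}, which is not needed for the results above, we show that the same test-functions work there too.

\begin{theorem}
\label{t2}
Let $\Sigma^n$ be an irreducible $n$-dimensional analytic subvariety of a closed K\"ahler manifold $(M,g)$, and let $\phi:M\to\mathbb CP^m$ be holomorphic and non-constant on $\Sigma^n$. Then inequalities~\eqref{t1:ineq} and~\eqref{t1:gen} hold for the metric induced on $\Sigma^n$.
\end{theorem}


\section{Notation and preliminaries}
\label{prem}

\subsection{Holomorphic maps to projective space}
Functions are integrated over $\Sigma^n$ against the volume form $\omega_g^n/n!$. Vectors are columns, the star denotes the conjugate transpose, and matrices carry the norm $\abs{A}^2=\sum\abs{A_{ab}}^2$. We abbreviate $d([\phi],[\omega_g])$ to $D$, and write $\Delta=\operatorname{div}\operatorname{grad}$, so that the $\lambda_k$ are the eigenvalues of $-\Delta$. The K\"ahler condition enters through the standard formula
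\begin{equation}
\label{kahler}
(\Delta f)\,\omega_g^n=2n\,i\partial\bar\partial f\wedge\omega_g^{n-1}.
\end{equation}
In particular, $\Delta\log\abs{\zeta}=0$ if $\zeta$ is a holomorphic function without zeros.

Locally $\phi=[Z]$, where the {\em lift} $Z=(z_0,\ldots,z_m)$ is a holomorphic map to $\mathbb C^{m+1}\backslash\{0\}$. Two lifts differ by a factor $\zeta$ as above, so $\Delta\log\abs{Z}$ is a smooth function defined on all of $\Sigma^n$. In our normalisation $\phi^*(\omega_{FS})=i\partial\bar\partial\log\abs{Z}$, and formulae~\eqref{kahler} and~\eqref{def:deg} give
\begin{equation}
\label{mean}
\int\Delta\log\abs{Z}=2nD\,\Vol_g(\Sigma^n).
\end{equation}

The next identity is the usual formula for the energy density of a holomorphic map to projective space, compare~\cite{BLY,Ko}.

\begin{lemma}
\label{l:proj}
Let $F$ be a holomorphic map from an open subset of $\Sigma^n$ to $\mathbb C^N\backslash\{0\}$, and let $\Pi=FF^*/\abs{F}^2$. Then $\abs{\Pi}=1$ and $\abs{\nabla\Pi}^2=2\Delta\log\abs{F}$.
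\end{lemma}
\begin{proof}
The first relation is clear. Neither side of the second changes when $F$ is multiplied by a constant unitary matrix or by a holomorphic function without zeros. To check it at a point $p$ we may therefore assume that $F=(1,w)$ with $w(p)=0$. Then
$$
\Pi=\begin{pmatrix}1&w^*\\ w&0\end{pmatrix}+O(\abs{w}^2),\qquad 2\log\abs{F}=\abs{w}^2+O(\abs{w}^4),
$$
and at $p$ we get $\abs{\nabla\Pi}^2=2\abs{\nabla w}^2=\Delta\abs{w}^2=2\Delta\log\abs{F}$.
\end{proof}

\begin{lemma}
\label{l:count}
If the differential of $\phi$ has rank at least $\ell$ at some point, then $N_q\geqslant\binom{q+\ell}{\ell}$. In particular, $N_q\geqslant q+1$ when $\phi$ is non-constant.
\end{lemma}
\begin{proof}
After renumbering the coordinates, $z_0\ne 0$ at that point and the functions $z_1/z_0,\ldots,z_\ell/z_0$ have independent differentials there. Their values then cover an open subset of $\mathbb C^\ell$, so no non-zero homogeneous polynomial in $z_0,\ldots,z_\ell$ vanishes on $\phi(\Sigma^n)$.
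\end{proof}

\subsection{A form of the variational principle}

\begin{lemma}
\label{l:var}
Let $U$ be a smooth matrix-valued function on $\Sigma^n$ such that
\begin{equation}
\label{bessel}
\abs{\int fU}^2\leqslant\int f^2\qquad\text{for every real }f\in L^2(\Sigma^n).
\end{equation}
Then $\lambda_k\left(\int\abs{U}^2-k\right)\leqslant\int\abs{\nabla U}^2$ for every $k\geqslant 1$.
\end{lemma}
\begin{proof}
Let $f_0,f_1,\ldots$ be an orthonormal basis of real eigenfunctions, $-\Delta f_j=\lambda_jf_j$, and put $c_j=\abs{\int f_jU}^2$. Then $c_j\leqslant 1$ and $\sum c_j=\int\abs{U}^2$. Hence
\[
\int\abs{\nabla U}^2=\sum_{j\geqslant 0}\lambda_jc_j\geqslant\lambda_k\sum_{j\geqslant k}c_j\geqslant\lambda_k\left(\int\abs{U}^2-k\right).\qedhere
\]
\end{proof}


\section{Proof of Theorem~\ref{t1}}
\label{proof:t1}

\subsection{The test-functions}
By~\eqref{mean} the function $2nD-\Delta\log\abs{Z}$ has zero mean, and so equals $\Delta v$ for a smooth real function $v$ on $\Sigma^n$. For each lift $Z$ set $h=e^v\abs{Z}$. Then
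\begin{equation}
\label{weight}
\Delta\log h=2nD.
\end{equation}
Fix $q\geqslant 1$ and write $N=N_q$. The formula
$$
\langle P,Q\rangle=\int P(Z)\overline{Q(Z)}\,h^{-2q},
$$
whose integrand does not depend on the lift, defines a positive definite Hermitian product on $V_q$. Choose an orthonormal basis $P_1,\ldots,P_N$, and let $F=(P_1(Z),\ldots,P_N(Z))$. This vector never vanishes, since each $z_j^q$ is a linear combination of its components. Define
\begin{equation}
\label{def:U}
s=\frac{F}{h^q},\qquad r=\abs{s},\qquad \Pi=\frac{FF^*}{\abs{F}^2},\qquad U=r\,\Pi=\frac{ss^*}{r}.
\end{equation}
A change of lift multiplies $s$ by a scalar function of modulus one. Thus $r$, $\Pi$, and $U$ are well defined and smooth on $\Sigma^n$, and $r>0$.

\subsection{The eigenvalue estimate}
Split $\Sigma^n$ into finitely many Borel sets, each inside the domain of a lift, and use one lift on each set. The components $s_1,\ldots,s_N$ of $s$ then become orthonormal functions in $L^2(\Sigma^n,\mathbb C)$. In particular,
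\begin{equation}
\label{mass}
\int\abs{U}^2=\int r^2=N.
\end{equation}
For a real function $f\in L^2(\Sigma^n)$, Bessel's inequality applied to each of the functions $fs_a/r$ gives
\begin{equation}
\label{key}
\abs{\int fU}^2=\sum_a\sum_b\abs{\int\frac{fs_a}{r}\,\bar s_b}^2\leqslant\sum_a\int\frac{f^2\abs{s_a}^2}{r^2}=\int f^2.
\end{equation}
So $U$ satisfies hypothesis~\eqref{bessel}.

It remains to compute the energy of $U$. Since $\abs{\Pi}=1$, we have $\abs{\nabla U}^2=\abs{\nabla r}^2+r^2\abs{\nabla\Pi}^2$. Since $\abs{F}=rh^q$, Lemma~\ref{l:proj} and relation~\eqref{weight} give
$$
\abs{\nabla\Pi}^2=2\Delta\log r+4nqD.
$$
Integration by parts gives $\int r^2\Delta\log r=-2\int\abs{\nabla r}^2$, and therefore
\begin{equation}
\label{energy}
\int\abs{\nabla U}^2=4nqD\int r^2-3\int\abs{\nabla r}^2\leqslant 4nqDN.
\end{equation}
Substituting~\eqref{mass} and~\eqref{energy} into Lemma~\ref{l:var}, we obtain $\lambda_k(N-k)\leqslant 4nqDN$, which is~\eqref{t1:gen}. In particular,
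\begin{equation}
\label{final}
\lambda_k\leqslant 8nqD\qquad\text{whenever }N_q\geqslant 2k.
\end{equation}
By Lemma~\ref{l:count} we may take $q=2k-1$, and this proves~\eqref{t1:ineq}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $q$ be the integer part of $\ell(2k)^{1/\ell}$. Lemma~\ref{l:count} gives $N_q\geqslant((q+\ell)/\ell)^\ell\geqslant 2k$, so~\eqref{final} applies.
\end{proof}


\section{Extension to analytic subvarieties}
\label{variety}

\subsection{Eigenvalues of a subvariety}
Let $\Sigma^n\subset M$ be as in Theorem~\ref{t2}. Integrals are now taken over the regular locus $\Sigma^n_*$, a connected K\"ahler manifold. We use two classical facts, see~\cite[Chapter~0]{GH}: its volume is finite, and $\int_{\Sigma^n_*}d\eta=0$ for every smooth $(2n-1)$-form $\eta$ defined near $\Sigma^n$ in $M$. The eigenvalues in question are the min-max values
$$
\lambda_k=\inf_{E}\,\sup_{0\ne f\in E}\left(\int\abs{\nabla f}^2\Big/\int f^2\right),
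$$
where $E$ runs over the $(k+1)$-dimensional subspaces of $W^{1,2}(\Sigma^n_*)$. These are the numbers estimated in~\cite{Ko}.

Lemmas~\ref{l:proj} and~\ref{l:count} are local, and apply on $\Sigma^n_*$. Lemma~\ref{l:var} holds for every $U$ with entries in $W^{1,2}(\Sigma^n_*)$. To see this, take for the $f_j$ in its proof an $L^2$-orthonormal basis that diagonalises the Dirichlet form on the finite-dimensional span of the real and imaginary parts of the entries, ordered by energy. Then $\int\abs{\nabla f_j}^2\geqslant\lambda_j$, and the same computation applies.

\subsection{Proof of Theorem~\ref{t2}}
To avoid Poisson's equation on a singular space, we make $r$ constant by the balancing construction of~\cite{BLY}. We recall its standard variational proof, see~\cite{Do} or~\cite[Section~4]{Wa}.

Define $F$ and $\Pi$ as before, starting from any basis of $V_q$, and let $\mu$ be the volume measure normalised to have mass one. For each unit vector $w\in\mathbb C^N$ the zero set of $w^*F$ is a proper analytic subset of $\Sigma^n_*$, and has measure zero. By compactness of the unit sphere there is $\varepsilon\in(0,1)$ such that $\mu\{\abs{w^*F}<\varepsilon\abs{F}\}\leqslant 1/(2N)$ for all unit $w$. If $A\in\SL_N(\mathbb C)$ has largest singular value $\sigma\geqslant 1$, then $\abs{AF}\geqslant\sigma\abs{w^*F}$ for some unit $w$, and also $\abs{AF}\geqslant\sigma^{1-N}\abs{F}$. Using the second bound on the exceptional set and the first elsewhere, we find
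$$
\int\log\frac{\abs{AF}}{\abs{F}}\,d\mu\geqslant\frac12\log\sigma+\log\varepsilon.
$$
Hence the left-hand side attains its minimum on $\SL_N(\mathbb C)$, and after a change of basis it does so at the identity $I$. Differentiating along $e^{tB}$ gives $\trace(B\int\Pi\,d\mu)=0$ for all traceless Hermitian $B$, that is, $\int\Pi\,d\mu=I/N$.

Now let $r$ be the constant $(N/\Vol_g(\Sigma^n))^{1/2}$, and put $s=rF/\abs{F}$ and $U=r\,\Pi$. The components of $s$ are orthonormal, so~\eqref{mass} and~\eqref{key} hold. The functions $\Pi$ and $\log(\abs{F}/\abs{Z}^q)$ are smooth near $\Sigma^n$ in $M$. Thus the entries of $U$ lie in $W^{1,2}(\Sigma^n_*)$, and by~\eqref{kahler} and Stokes' formula $\Delta\log(\abs{F}/\abs{Z}^q)$ has zero integral. Lemma~\ref{l:proj} and relation~\eqref{mean} then give
$$
\int\abs{\nabla U}^2=2r^2\int\Delta\log\abs{F}=2qr^2\int\Delta\log\abs{Z}=4nqDN.
$$
This replaces~\eqref{energy}, and the proof ends as in Section~\ref{proof:t1}.\qed


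\end{document}
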